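\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ot}{\otimes}
\newcommand{\Rc}{\check R}
\newcommand{\Lx}{{\cal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\End}{\mathrm{End}\,}
\newcommand{\hc}{h^{\circ}}
\begin{document}

\begin{center}
{\bf ALL REGULAR R-MATRICES OF THE MULTICOMPONENT\\
BARIEV MODEL AND THE LIMITS OF THE\\ TWISTING CONSTRUCTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A solution of the Yang-Baxter equation with two spectral parameters on each
line is given in closed form for any number $N$ of particle species. It is a
twist of the coloured $R$-matrix of $U_q(\widehat{sl}(N|1))$ and contains the
$R$-matrices of the supersymmetric $U$ model with arbitrary fields. It stays
regular at infinite colour, where its Hamiltonian is the $N$-component Bariev
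model. We prove that every regular Lax operator of that model comes from this
solution by restriction to a curve and twisting. We also prove that the
Bariev, Hubbard and $SU(n)$ Hubbard models cannot be obtained by a Cartan
twist from any solution with the difference property.
\end{abstract}

\section{Introduction}

Most $R$-matrices used in the Quantum Inverse Scattering Method (QISM) depend
on their two spectral parameters only through the difference. Two well known
models of correlated electrons fall outside this pattern. One is the Hubbard
model, whose $R$-matrix is due to Shastry \cite{s}. The other is Bariev's
chain with correlated hopping, which can be defined for any number $N$ of
components \cite{b}. Two different $R$-matrices for $N=2$ were found by Zhou
\cite{z} and by Shiroishi and Wadati \cite{sw}. The case $N=3$ is treated in
\cite{zt}. We know of no published $R$-matrix for this model with larger $N$.

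Links \cite{links} produced solutions without the difference property by
twisting with a central element. He derived in this way the anisotropic
supersymmetric $U$ model with arbitrary chemical potential and magnetic field.
The Bariev Hamiltonian is a limit of that model, but the $R$-matrix
degenerates in the limit. Two problems were left open. The first was to find
the algebraic origin of the solutions of \cite{z,sw}. The second was to decide
whether the $R$-matrices of the Hubbard and $SU(n)$ Hubbard models
\cite{s,mas} are twists of solutions with the difference property.

The closest work on the first problem is that of Zhang and Werry \cite{zw}.
Following \cite{l}, they used the label, or colour, of the four-dimensional
$U_q(gl(2|1))$ modules as a spectral parameter. They obtained a Hamiltonian
which tends to the two-component Bariev model, and regarded their $R$-matrix
as different from those of \cite{z,sw}. Zheng et al.\ \cite{zheng} later found
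that the same Hamiltonian can be derived from Zhou's matrix. Coloured
$R$-matrices of higher rank go back to \cite{dglz}, and Aggarwal, Borodin and
Wheeler \cite{abw} have computed their entries as finite sums. As for the
second problem, Shastry's matrix is known to come from centrally extended
$su(2|2)$ \cite{bei}, and the geometry of its weights is described in
\cite{mar}. The Hubbard Hamiltonian violates the Reshetikhin condition
\cite{gm}, which characterizes the difference property \cite{ks,ssi}. This
does not settle the question, because twisting need not preserve that
condition.

In this paper the first problem is solved for every $N$, and the second is
solved for the twists used in \cite{links}. We attach a point $(a,b)$ of the
plane to each line and prove that
$$\Rc=g(a_2,b_1)^{-1}g(a_1,b_2)$$
solves the Yang-Baxter equation, where $g$ is an explicit polynomial matrix
(Theorem \ref{t1}). For $ab\neq0$ this is a new form of the known coloured
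solution, twisted as in \cite{links} (Section 4). The $R$-matrices of
\cite{links} lie over the hyperbolas $ab={\rm const}$. The Bariev model lies
at the origin, and Zhou's solution lies over the line $a+b=0$. Our main result
is that there is nothing else: every regular Lax operator of the $N$-component
Bariev model comes from a curve through the origin (Theorem \ref{t2}). To our
knowledge this is new even for $N=2$. Finally, the answer to the second
question is negative, and the same is true for the Bariev model (Theorem
\ref{t3}).

\section{Quantum Inverse Scattering Method}

Let $V$ be a finite-dimensional space, possibly $\mathbb Z_2$-graded. In the
graded case tensor products, traces over the auxiliary space and the
permutation $P$ are graded, and all Lax operators and gauge transformations
are even. We write the Yang-Baxter equation for $\Rc=PR$ as
\begin{equation}
\Rc_{12}(p_2,p_3)\Rc_{23}(p_1,p_3)\Rc_{12}(p_1,p_2)
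=\Rc_{23}(p_1,p_2)\Rc_{12}(p_1,p_3)\Rc_{23}(p_2,p_3). \label{ybe}
\end{equation}
A solution is {\it regular} if $\Rc(p,p)=1$. A {\it regular Lax operator} is
any $\Lx(u)\in\End(V\ot V)$, analytic near $u=0$, with $\Lx(0)=1$. Its
transfer matrix on a periodic chain of $L\geq5$ sites is
$$\tau(u)={\rm str}_0\,\big(P_{0L}\Lx_{0L}(u)\cdots P_{01}\Lx_{01}(u)\big).$$
If $\Lx(u)=\exp(uh+u^2\kappa+\cdots)$, then
\begin{equation}
\log\big(\tau(0)^{-1}\tau(u)\big)=u\sum_jh_j
+u^2\Big(\sum_j\kappa_j-\frac12\sum_j[h_j,h_{j+1}]\Big)+\cdots, \label{log}
\end{equation}
where a two-site operator with index $j$ acts on sites $j,j+1$. The first
coefficient is the Hamiltonian. For a regular solution of (\ref{ybe}), the
transfer matrices built from $\Rc(p,p_0)$ commute for all $p$ near $p_0$.

Let $p(u)$ be an analytic curve, $\rho(u,v)$ a scalar function with
$\rho(u,u)=1$, and $G(u)\in GL(V)$. Let $M(u)\in GL(V)$ be a commuting family
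such that $M(u)\ot M(u)$ commutes with $\Rc$. We call
\begin{equation}
\Rc^{\rm tw}(u,v)=\rho(u,v)\,\big(G(v)M(u)\ot G(u)\big)\,\Rc(p(u),p(v))\,
\big(M(v)^{-1}G(u)^{-1}\ot G(v)^{-1}\big) \label{tw}
\end{equation}
a {\it twist} of $\Rc$ along $p(u)$. It is again a regular solution. Indeed,
the factors $G$ and $M$ can be moved to the two ends of either side of
(\ref{ybe}), with the same result.

This class contains the construction of \cite{links}. A twistor formed from
Cartan elements and central elements acts, up to a scalar, as
$F_0\,(A(v)\ot B(u))$, where $A$ and $B$ are exponentials of Cartan elements.
The constant factor $F_0$ preserves the difference property. The rest gives
(\ref{tw}) with $G=B^{-1}$ and $M=AB^{-1}$.

\section{A solution with two spectral parameters}

Let $V$ be the $2^N$-dimensional state space of operators $c_i^-=c_i$ and
$c_i^+=c_i^\dagger$, $i=1,\dots,N$. These are either fermions ($\ve=-1$) or
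spin-$\frac12$ ladder operators, commuting for different species and sites
($\ve=+1$). Put $\nu_i=c_i^\dagger c_i$ and $n=\sum_i\nu_i$, and let
$\nu_{<i}$, $\nu_{>i}$ denote the partial sums. On site $j$ we write
$c_{j,i}$, $\nu_{j,i}$ and $n_j$. Fix $q\neq0$, set $t=q^2$, and define
\begin{gather*}
l_i^\pm=c_i^\pm q^{\nu_{<i}},\qquad r_i^\pm=c_i^\pm q^{\nu_{>i}},\qquad
K_j=t^{n_j},\\
X^{(i)}=l_i^+\ot r_i^-,\qquad Y^{(i)}=\ve\,l_i^-\ot r_i^+,\qquad
X=\sum_iX^{(i)},\qquad Y=\sum_iY^{(i)}.
\end{gather*}
Thus $X$ moves a particle to the left and $Y$ moves one to the right. We shall
use two symmetries, both of which interchange $X$ and $Y$. {\it Reflection} is
the automorphism which reverses the order of the sites and of the species.
{\it Transposition} is the anti-automorphism $c\leftrightarrow c^\dagger$.
Let
\begin{gather}
x(a)=(1+aX^{(1)})\cdots(1+aX^{(N)}),\qquad
y(b)=(1+bY^{(N)})\cdots(1+bY^{(1)}),\nonumber\\
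d(z)=(1-z)(1-tz)\cdots(1-t^{n-1}z),\qquad
g(a,b)=x(a)\,d_1(ab)\,y(b), \label{g}
\end{gather}
where $d_j$ is the operator $d$ on site $j$.

\begin{theorem}\label{t1}
For every $N$ and $q\neq0$, and with $p_j=(a_j,b_j)\in\mathbb C^2$, the matrix
\begin{equation}
\Rc(p_1,p_2)=g(a_2,b_1)^{-1}g(a_1,b_2) \label{R}
\end{equation}
is a regular solution of (\ref{ybe}) with $\Rc(p_2,p_1)\Rc(p_1,p_2)=1$. It is
rational, and its poles lie on $t^ka_2b_1=1$, $0\leq k<N$.
\end{theorem}

Only (\ref{ybe}) needs proof. We split $\Rc$ into two factors, each of which
exchanges one parameter. This idea is due to Derkachov; see \cite{dkk,bm} for
bosonic modules. Ratios of $q$-exponentials as solutions of (\ref{ybe}) appear
in \cite{fv}. In the proof $q$ is an indeterminate and all series are formal
in the $a_j,b_j$. The final identities are polynomial once denominators are
cleared, so they hold for every $q\neq0$.

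\medskip\noindent{\it Relations on three sites.} For a single species the
operators $c_j^\dagger c_{j+1}$ and $c_{j+1}^\dagger c_j$, $j=1,2$, represent
$U_q(sl(3))$. Apply the coproduct
\begin{equation}
\Delta(\xi)=\xi\ot q^{-h/2}+q^{h/2}\ot\xi \label{cop}
\end{equation}
across the $N$ species, as in quantum skew Howe duality \cite{hay}. The result
is
$$E_j=q^{-(n_j+n_{j+1}-1)/2}X_j,\qquad F_j=q^{-(n_j+n_{j+1}-1)/2}Y_j,$$
with Cartan elements $n_j-n_{j+1}$. The relations for $[E_j,F_k]$ therefore
give
\begin{equation}
[X_1,Y_1]=\frac{K_1-K_2}{t-1},\qquad [X_1,Y_2]=[X_2,Y_1]=0. \label{xy}
\end{equation}
With $C=E_1E_2-qE_2E_1$, the Serre relations read $E_1C=q^{-1}CE_1$ and
$CE_2=q^{-1}E_2C$. Since $X_1X_2-tX_2X_1=q^{(n_1+2n_2+n_3-1)/2}C$, they say
that
\begin{equation}
X_1X_2-tX_2X_1\ \mbox{ commutes with }X_1\mbox{ and }X_2. \label{serre}
\end{equation}

\noindent{\it Factorization.} Let
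$e(z)=\sum_{k\geq0}z^k/\big((1-t)\cdots(1-t^k)\big)$. We use the standard
properties
$$e(tz)=(1-z)e(z),\qquad e(u+v)=e(u)e(v)\ \mbox{ if }\ vu=tuv.$$
The first gives $e(zK_j)=e(z)d_j(z)$. Put $\hat X=(1-t)X$ and
$\hat Y=(1-t)Y$. We have $(X^{(i)})^2=0$ and $X^{(k)}X^{(i)}=tX^{(i)}X^{(k)}$
for $i<k$. Hence $x(a)=e(a\hat X)$ and, by transposition, $y(b)=e(b\hat Y)$.
It follows that
\begin{equation}
\begin{split}
A(a,b)&:=d_2(ab)x(a)=e\big(a(\hat X+bK_2)\big)/e(ab),\\
B(a,b)&:=d_1(ab)y(b)=e\big(b(\hat Y+aK_1)\big)/e(ab).
\end{split}\label{AB}
\end{equation}
So the $A$'s with the same $b$ commute, as do the $B$'s with the same $a$.
From (\ref{xy}),
$$[X^k,Y]=\frac{1-t^k}{1-t}\cdot\frac{X^{k-1}K_1-K_2X^{k-1}}{t-1},$$
and summing over $k$ gives $x(a)(\hat Y+aK_1)=(\hat Y+aK_2)x(a)$. Applying the
function $w\mapsto e(bw)$ to the two brackets, we obtain
\begin{equation}
g(a,b)=x(a)B(a,b)=y(b)A(a,b). \label{two}
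\end{equation}
Define
$$R^+(a,a'|b)=A(a,b)A(a',b)^{-1},\qquad R^-(b,b'|a)=B(a,b')B(a,b)^{-1},$$
and write $A_{jk}=A(a_j,b_k)$, $B_{jk}=B(a_j,b_k)$. By (\ref{two}),
$BA^{-1}=x^{-1}y$ at equal arguments. Therefore
\begin{equation}
\begin{split}
R^-(b_1,b_2|a_2)\,R^+(a_1,a_2|b_2)&=B_{21}^{-1}\,x(a_2)^{-1}y(b_2)\,A_{12}
=\Rc(p_1,p_2),\\
R^+(a_1,a_2|b_1)\,R^-(b_1,b_2|a_1)&=A_{21}^{-1}\,y(b_1)^{-1}x(a_1)\,B_{12}
=\Rc(p_1,p_2).
\end{split}\label{fact}
\end{equation}

On three sites, let $s_j^+$ be the operation which applies
$R^+(a_j,a_{j+1}|b_{j+1})$ to sites $j,j+1$ and then interchanges the
parameters $a_j,a_{j+1}$. Let $s_j^-$ apply $R^-(b_j,b_{j+1}|a_j)$ and then
interchange $b_j,b_{j+1}$. Equation (\ref{ybe}) is the braid relation for
$s_1^+s_1^-$ and $s_2^+s_2^-$. It suffices to show that every $s^+$ commutes
with every $s^-$, and that each of the two families satisfies the braid
relation.

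\medskip\noindent{\it Commutativity.} By (\ref{fact}), $s_j^+$ commutes with
$s_j^-$. The operation $s_1^-$ is built from $Y_1,K_1$ and $s_2^+$ from
$X_2,K_3$, and neither changes the parameters of the other. So they commute by
(\ref{xy}). For $s_1^+$ and $s_2^-$ the inner factors $d_2$ cancel, and both
orders give
$$d_2(a_1b_3)\,x_1(a_1)x_1(a_2)^{-1}\,y_2(b_3)y_2(b_2)^{-1}\,d_2(a_2b_2)^{-1}.$$

\noindent{\it Braid relation.} The $s_j^+$ do not move the $b$'s, so the
operators $Z_j=\hat X_j+b_{j+1}K_{j+1}$ are fixed. With
$D_0=\hat X_1\hat X_2-t\hat X_2\hat X_1$ we have
$$D:=Z_1Z_2-tZ_2Z_1=D_0+(1-t)b_3K_3Z_1.$$
By (\ref{serre}) and $[D_0,K_2]=0$, this commutes with $Z_1$. Also
$Z_1\hat X_2-t\hat X_2Z_1=D_0$, so
$$[D,Z_2]=b_3[D_0,K_3]+(1-t)b_3K_3D_0=0.$$
Consequently $Z_1e(aZ_2)=e(taZ_2)Z_1+a(1-t)^{-1}D\,e(aZ_2)$, and
$T(a)=e(aZ_2)e(aZ_1)$ satisfies
$$T(ta)=\big(1-a(Z_1+Z_2)+a^2(1-t)^{-1}D\big)\,T(a).$$
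By recursion, the coefficients of $T(a)$ are polynomials in the commuting
operators $Z_1+Z_2$ and $D$. Hence the $T(a)$ commute with each other. Up to a
common scalar, the two sides of the braid relation are
$$e(a_2Z_1)\,T(a_3)^{-1}T(a_1)\,e(a_2Z_1)^{-1}\quad\mbox{and}\quad
e(a_2Z_2)^{-1}\,T(a_1)T(a_3)^{-1}\,e(a_2Z_2).$$
They are equal because $T(a_2)$ commutes with $T(a_1)T(a_3)^{-1}$. Reflection
gives the braid relation for the $s_j^-$. This proves Theorem \ref{t1}.
\hfill$\Box$

\medskip
A second form of the solution will be needed. With
${\cal D}(p_1,p_2)=d_1(a_1b_1)d_2(a_2b_2)$,
\begin{equation}
{\cal D}(p_2,p_1)^{-1}\,\Rc(p_1,p_2)\,{\cal D}(p_1,p_2)
=g(a_1,b_2)\,g(a_2,b_1)^{-1}. \label{second}
\end{equation}
To see this, put $\tilde A=x(a)d_1(ab)$ and $\tilde B=y(b)d_2(ab)$. As in
(\ref{AB}), these are functions of $\hat X+bK_1$ and $\hat Y+aK_2$
respectively, and $g=\tilde Ay=\tilde Bx$. By the first line of (\ref{fact}),
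the left side of (\ref{second}) is
$$\tilde B_{11}^{-1}\tilde B_{12}\tilde A_{21}^{-1}\tilde A_{11}
=\tilde B_{12}\tilde B_{11}^{-1}\tilde A_{11}\tilde A_{21}^{-1}
=\tilde B_{12}\,x(a_1)\,y(b_1)^{-1}\tilde A_{21}^{-1},$$
which is the right side.

\section{Quantum superalgebras and the supersymmetric $U$ model}

In this section $N\geq2$, $t\neq1$ and the $c_i$ are fermions. Write
$[h]=(q^h-q^{-h})/(q-q^{-1})$. For a colour $\alpha$ and a spectral parameter
$z$, define on $V$
\begin{align*}
e_0&=q^{-h_0/2}[h_0]c_1^\dagger,& f_0&=q^{h_0/2}c_1,&
h_0&=\alpha+\textstyle\sum_{i\neq1}(1-\nu_i),\\
e_i&=c_{i+1}^\dagger c_i,& f_i&=c_i^\dagger c_{i+1},&
h_i&=\nu_{i+1}-\nu_i\qquad(0<i<N),\\
e_N&=z^{-1}q^{-h_N/2}c_N,& f_N&=zq^{h_N/2}[h_N]c_N^\dagger,&
h_N&=-\alpha-\textstyle\sum_{i\neq N}(1-\nu_i).
\end{align*}
The generators with index less than $N$ give the $U_q(sl(N|1))$ module with
highest weight $(0,\dots,0|\alpha)$. For $N=2$ it is the module used in
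\cite{links}, in a rescaled basis. It extends to an evaluation module of the
quantum affine superalgebra \cite{dglz}, and for generic $\alpha$ the
extension must be the one displayed. Indeed, $e_N$ has to be $c_N$ times a
diagonal operator. Commutation with $f_1,\dots,f_{N-2}$ makes this a function
of $n-\nu_N$, and anticommutation with $f_0$ fixes it up to a constant. The
same applies to $f_N$, and $\{e_N,f_N\}=[h_N]$ fixes the product of the two
constants.

Now set
\begin{equation}
a=q^{1-N-\alpha}z,\qquad b=q^{1-N-\alpha}z^{-1},\qquad
\Rc(p_1,p_2)=(z_1^{\,n}\ot1)\,\Rc^\circ\,(z_2^{-n}\ot1). \label{param}
\end{equation}
We claim that $\Rc^\circ$ solves Jimbo's equations. That is, it intertwines
the coproduct (\ref{cop}) of every generator on the modules labelled
$(\alpha_1,z_1),(\alpha_2,z_2)$ with that on the modules taken in the opposite
order.

The even generators commute with $X$ and $Y$, and hence with $g$. For
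$\Delta(f_i)$ only species $i$ and $i+1$ matter, so we may take $N=2$. Then
$[X,\Delta(f_1)]$ is the sum of the two terms
$\pm c_{1,1}^\dagger c_{2,2}\,q^{(\nu_{1,2}+\nu_{2,1})/2}$, and
$[Y,\Delta(f_1)]$ is the sum of the two terms
$\pm c_{2,1}^\dagger c_{1,2}\,q^{(\nu_{1,1}+\nu_{2,2})/2}$. Transposition
deals with $\Delta(e_i)$.

For the odd generators, note that $1\ot c_1$ commutes with $X$ and $K_1$. The
operator $\xi=[1\ot c_1,Y]=c_1\ot q^{n-\nu_1}$ satisfies $\xi Y=tY\xi$, so
$(1\ot c_1)y(b)=y(b)(1\ot c_1+b\xi)$. This gives the first of the identities
\begin{align*}
g(a,b)\,\big(c_1\ot bq^{n-\nu_1}+1\ot c_1\big)&=(1\ot c_1)\,g(a,b),\\
g(a,b)\,\big(c_N\ot1+aq^{n-\nu_N}\ot c_N\big)&=(c_N\ot1)\,g(a,b),
\end{align*}
and reflection gives the second. Use these in (\ref{R}), and their transposes
in (\ref{second}). Let $\bar c_i=d(ab)c_i^\dagger d(ab)^{-1}
=c_i^\dagger(1-abt^{n-\nu_i})$, with the parameters of the site on which it
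acts. We find that $\Rc$ intertwines each of
\begin{align*}
&c_1\ot b_2q^{n-\nu_1}+1\ot c_1,&&\bar c_1\ot a_2q^{n-\nu_1}+1\ot\bar c_1,\\
&c_N\ot1+a_1q^{n-\nu_N}\ot c_N,&&\bar c_N\ot1+b_1q^{n-\nu_N}\ot\bar c_N
\end{align*}
with the same operator for $p_1$ and $p_2$ interchanged. Conjugation by
$z_2^{-n}\ot1$ turns these into $\Delta(f_0)$, $\Delta(e_0)$, $\Delta(e_N)$
and $\Delta(f_N)$, up to constants, powers of $z_1z_2$ and factors
$q^{\pm(h\ot1+1\ot h)/2}$. None of these factors is affected by the
interchange, so the claim follows.

For generic parameters the solution of Jimbo's equations is unique up to a
scalar \cite{dglz}. So $\Rc^\circ$ is the coloured $R$-matrix, and by
(\ref{param}) $\Rc$ is its twist with $M=z^n$. At fixed colour the point $p$
moves on a hyperbola $ab={\rm const}$, and $\Rc^\circ$ depends only on
$z_1/z_2$. For $N=2$ the twists along this hyperbola include the $R$-matrices
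of \cite{links} for the supersymmetric $U$ model with arbitrary fields.

We can now see why the limit taken in \cite{links} fails. If $|q|>1$ and
$\alpha\to\infty$ at fixed $z$, then $p_1$ and $p_2$ both tend to the origin
and $\Rc\to1$. The matrix (\ref{R}) has no singularity there. One only has to
pass through the origin along a curve on which the colour varies.

\section{The Bariev model}

The $N$-component Bariev model, with independent left and right hopping and
arbitrary fields, has the Hamiltonian
\begin{equation}
H=\sum_j\hc_j+\sum_{j,i}m_i\,\nu_{j,i},\qquad \hc=\lambda X+\mu Y.
\label{H}
\end{equation}
The usual model has $\lambda=\mu=-1$. By (\ref{R}),
$$\Rc(p,0)=y(b)^{-1}x(a)=1+aX-bY+\cdots.$$
So $H$ is the Hamiltonian of the twist with $p(u)=(\lambda u,-\mu u)$ and
$M(u)=\exp(u\sum_im_i\nu_i)$. This gives an $R$-matrix for every $N$. It also
shows that $\sum_jX_j$ and $\sum_jY_j$ each commute with $H$.

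As an example take $N=2$ and $\ve=+1$. In the sectors with one and with three
particles, and in the sector with one particle of each species, $g(a,b)$ is
$$\begin{pmatrix}1&a\\ b&1\end{pmatrix},\qquad
(1-ab)\begin{pmatrix}1&qa\\ qb&1\end{pmatrix},\qquad
\begin{pmatrix}1&qa&a&a^2\\ qb&1+(t-1)ab&qab&qa\\ b&qab&1&a\\
b^2&qb&b&1\end{pmatrix}.$$
The last basis is $(12,\emptyset),(1,2),(2,1),(\emptyset,12)$, listing the
species on each site. Choose $p(u)=(u,-u)$, $M=1$ and $G(u)=d(-u^2)^{-1/2}$.
Multiplying out (\ref{tw}) gives exactly Zhou's fifteen weights, as listed in
\cite{zheng} with $h=q$. For instance, the upper right entry of the last block
of $\Rc^{\rm tw}$ is
$$\rho_9=\frac{(u-v)(u-q^2v)}{(1+uv)(1+q^2uv)}.$$
On this line $z$ is constant and only the colour varies, which is the
specialization studied in \cite{zw}. This accounts for the coincidence of
Hamiltonians found in \cite{zheng}.

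We now show that the curves through the origin exhaust all possibilities.

\begin{theorem}\label{t2}
Let $N\geq2$, $q^2\neq1$ and $\lambda\mu\neq0$. Let $\Lx(u)$ be a regular Lax
operator whose transfer matrix commutes with (\ref{H}) on a chain of some
length $L\geq5$. Then $\Lx(u)=\Rc^{\rm tw}(u,0)$ near $u=0$, for a twist
(\ref{tw}) of (\ref{R}) with
$$p(0)=0,\qquad G(0)=M(0)=1,\qquad \log M(u)\in{\rm span}\{\nu_i\}.$$
The curve $p(u)$ is unique. For small $u,v$, every solution $S$ of
\begin{equation}
\Lx_{12}(v)\Lx_{23}(u)\,S_{12}=S_{23}\,\Lx_{12}(u)\Lx_{23}(v) \label{rll}
\end{equation}
is a multiple of $\Rc^{\rm tw}(u,v)$.
\end{theorem}

In particular, every regular solution of (\ref{ybe}) in one spectral parameter
with Hamiltonian (\ref{H}) is a twist of (\ref{R}). This covers the solution
of \cite{sw} without any use of its explicit form. The Hamiltonian sees only
the tangent to the curve, which is why one model can have many $R$-matrices.

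The proof rests on a list of the nearest-neighbour conserved charges. Let
${\cal T}$ be the space spanned by $X$, $Y$, $1$, the $\nu_i\ot1$, and the
operators $1\ot o-o\ot1$ with $o\in\End V$ even.

\begin{lemma}\label{lem}
Under the assumptions of Theorem \ref{t2}, an even two-site operator $\delta$
satisfies $[H,\sum_j\delta_j]=0$ if and only if $\delta\in{\cal T}$.
\end{lemma}

\noindent{\it Proof.} Sufficiency was noted above. For necessity, split every
one-site operator into a scalar and a traceless part, and let $\delta^\circ$
be the part of $\delta$ which is traceless on both sites. Since $L\geq5$, the
terms of the commutator which are traceless on sites 1 and 3, and trivial
outside sites $1,2,3$, must cancel among themselves. This gives
\begin{equation}
[\hc_{12},\delta^\circ_{23}]=[\delta^\circ_{12},\hc_{23}]. \label{three}
\end{equation}
Let $S_l$ and $S_r$ be the spans of the $l_i^\pm$ and of the $r_i^\pm$. Each
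generates $\End V$. Write $[\,,\}$ for the graded commutator.

The left side of (\ref{three}) has its first factor in $S_l$. Write
$\delta^\circ=\sum_ku_k\ot w_k$ modulo $S_l\ot\End V$, with the $u_k$
homogeneous and independent modulo $S_l$. Then (\ref{three}) gives
$[w_k,l_i^\pm\}=0$ for all $i$. So $w_k$ is a scalar, and it vanishes because
it is traceless. The same argument applies to the third factor. Hence
$\delta^\circ\in S_l\ot S_r$, say
$$\delta^\circ=\sum_{i,k}\big(x_{ik}\,l_i^+\ot r_k^-+y_{ik}\,l_i^-\ot r_k^+
+w_{ik}\,l_i^+\ot r_k^++w'_{ik}\,l_i^-\ot r_k^-\big).$$

We have $[r_k^+,l_i^+\}=[r_k^-,l_i^-\}=0$. Put
$\Gamma_{ki}=[r_k^-,l_i^+\}$ and $\Gamma'_{ki}=[r_k^+,l_i^-\}$. Both vanish
for $k>i$, while
\begin{gather*}
\Gamma_{ii}=-\ve\,\Gamma'_{ii}=(1-\nu_i-\ve\nu_i)\,q^{n-\nu_i},\\
\Gamma_{ki}=(q-q^{-1})\,c_kc_i^\dagger q^{\nu_{>k}+\nu_{<i}},\qquad
\Gamma'_{ki}=(q^{-1}-q)\,c_k^\dagger c_i\,q^{\nu_{>k}+\nu_{<i}}\qquad(k<i).
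\end{gather*}
For $m\neq k$ the operators $\Gamma_{mm}$ and $\Gamma_{kk}$ are independent.
They both equal 1 on the empty state, and they equal $-\ve$ and $q$ on the
state containing only species $m$. The coefficients of
$l_m^+\ot\,\cdot\,\ot r_k^-$ and $l_m^+\ot\,\cdot\,\ot r_k^+$ in (\ref{three})
give
$$\sum_ix_{ik}\Gamma_{mi}=\sum_ix_{mi}\Gamma_{ik},\qquad
\lambda\sum_iw_{ik}\Gamma_{mi}=\ve\mu\sum_iw_{mi}\Gamma'_{ik}.$$
The diagonal parts of these equations show that $x_{mk}=w_{mk}=0$ for
$m\neq k$. For $m<k$ the equations then reduce to
$$x_{kk}\Gamma_{mk}=x_{mm}\Gamma_{mk},\qquad
\lambda w_{kk}\Gamma_{mk}=\ve\mu\,w_{mm}\Gamma'_{mk}.$$
Since $\Gamma_{mk}$ and $\Gamma'_{mk}$ are independent, all $x_{kk}$ are equal
and $w=0$. Interchanging $\Gamma$ and $\Gamma'$ gives the same conclusions for
$y$ and $w'$. So $\delta^\circ$ is a combination of $X$ and $Y$.

After subtracting an element of ${\cal T}$ we may assume $\delta=o\ot1$. The
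two-site part of the commutator is now $[\hc,o\ot1+1\ot o]=0$, which implies
$[o,S_l]\subset S_l$. We may assume that $o$ has a definite weight, meaning
that it changes each $\nu_i$ by a fixed amount. If the weight is zero, then
$o$ is diagonal and $[o,l_i^+]$ is a multiple of $l_i^+$ for every $i$. So $o$
is a combination of 1 and the $\nu_i$, as required.

Suppose the weight is not zero and $o\neq0$. Then $o$ fails to commute with
some $l_i^\pm$, so its weight is a difference of two weights of $S_l$. No
operator changes a $\nu_i$ by 2. Therefore $o=c_i^{s}c_k^{s'}\phi$, where
$i<k$, $s$ and $s'$ are signs, and $\phi\neq0$ is a function of the other
occupation numbers. With the projector $\pi=c_k^{s'}c_k^{-s'}$ we find
$$[o,l_k^{-s'}]=c_i^s\,\big(\pi-\ve q^{s}(1-\pi)\big)\,\phi\,q^{\nu_{<k}}.$$
This must be a multiple of $l_i^s$, which does not depend on $\nu_k$. That
forces $q^s=-\ve$, contrary to $q^2\neq1$. \hfill$\Box$

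\medskip\noindent{\it Proof of Theorem \ref{t2}.} Consider the map
$$\Phi(\rho,G,M,p)=\rho\,(M\ot G)\,\Rc(p,0)\,(G^{-1}\ot1),$$
with $\log M\in{\rm span}\{\nu_i\}$. Rescaling $G$ has no effect, so we take
$\det G=1$. At $(1,1,1,0)$ the differential of $\Phi$ is an isomorphism onto
${\cal T}$. Choose a complement ${\cal T}'$ to ${\cal T}$ among the even
two-site operators. By the inverse function theorem there is a unique
analytic decomposition
$$\Lx(u)=\Phi(\theta(u))+\chi(u),\qquad \chi(u)\in{\cal T}',$$
with $\theta(0)=(1,1,1,0)$ and $\chi(0)=0$. The transfer matrix of
$\Phi(\theta)$ is $\rho^LM^{\ot L}$ times that of $\Rc(p,0)$, so it commutes
with $H$.

Suppose $\chi(u)=u^k\delta+O(u^{k+1})$ with $\delta\neq0$. Then the transfer
matrices of $\Lx(u)$ and $\Phi(\theta(u))$ differ by
$u^k\tau(0)\sum_j\delta_j+O(u^{k+1})$. Both commute with $H$, and $\tau(0)$ is
the shift. So $\delta\in{\cal T}$ by the lemma, which contradicts
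$\delta\in{\cal T}'$. Hence $\chi=0$. This is the required form, with
$\rho(u,v)=\rho(u)/\rho(v)$.

Finally, (\ref{rll}) is a linear system for $S$. At $u=v=0$ it reads
$S_{12}=S_{23}$, whose only solutions are scalars. Nearby its solution space
therefore has dimension at most one, and it contains $\Rc^{\rm tw}(u,v)$.
\hfill$\Box$

\medskip
The classification extends to the models of \cite{links}. Let $H_s$ be the
Hamiltonian of (\ref{R}) at the point $(s,s)$ in the direction $(-1,1)$, plus
a fixed field term. Then $H_0$ is the Bariev model. For $N=2$ and $s\neq0$,
$H_s$ is the supersymmetric $U$ model with fields, up to normalization and a
one-site change of basis. Define ${\cal T}_s$ like ${\cal T}$, with $X$ and
$Y$ replaced by the two partial derivatives of $\Rc(p,(s,s))$ at $p=(s,s)$.
It is contained in the kernel of $\delta\mapsto[H_s,\sum_j\delta_j]$.
Everything here is rational in $s$ and regular at $s=0$. For all but finitely
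many $s$, therefore, ${\cal T}_s$ has the dimension of ${\cal T}$ and the
kernel has at most that dimension. For these $s$ the lemma holds for $H_s$,
and so does Theorem \ref{t2} with the origin replaced by $(s,s)$.

\section{Models which cannot be obtained by twisting}

The $SU(n)$ Hubbard model \cite{mas} has two layers, each with states
$|0\rangle,\dots,|n-1\rangle$ on every site. Its two-site term $\hc$ is the
sum over the two layers of
$$\sum_{\gamma\geq1}\big(E^{0\gamma}\ot E^{\gamma0}
+E^{\gamma0}\ot E^{0\gamma}\big).$$
Its one-site potential is $U(1-E^{00})$ in one layer times $(1-E^{00})$ in the
other, to which we add an arbitrary diagonal field in each layer. The case
$n=2$ is the Hubbard model in Shastry's spin form.

\begin{theorem}\label{t3}
None of the following is the Hamiltonian of a twist (\ref{tw}) of a regular
solution with the difference property, for any values of the fields:
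\begin{itemize}
\item[(a)] the Bariev model (\ref{H}) with $N\geq2$, $q^2\neq1$ and
$\lambda\mu\neq0$;
\item[(b)] the Hubbard model, in spin or fermion form, and the $SU(n)$ Hubbard
models, with $U\neq0$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.} Suppose $H$ is obtained at $u=v=0$ from a twist of
$\Rc_0(p-p')$. The constant matrices $G(0)$ and $M(0)$ can be absorbed into
$\Rc_0$, so we take them to be 1. Then
$$H=\sum_jk_j+\sum_jm_j+{\rm const},\qquad k=p'(0)\Rc_0'(0),\qquad m=M'(0),$$
where $m_j$ is $m$ on site $j$, and $k$ commutes with $m\ot1+1\ot m$. Putting
$p_3=p_1$ in (\ref{ybe}) shows that $\Rc_0(u)\Rc_0(-u)$ is a scalar. So the
coefficient $\kappa$ for $\Rc_0$ is a scalar. By (\ref{log}),
$Q=\sum_j[k_j,k_{j+1}]$ commutes with $\sum_jk_j$, which is the Reshetikhin
condition. It follows that
\begin{equation}
[H,Q]=0,\qquad \Big[H,\sum_jm_j\Big]=0. \label{cond}
\end{equation}

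In all these models $\hc$ is traceless on both sites. Therefore
$k=\hc+W\ot1+1\ot W'$, where $W+W'+m$ equals the one-site potential of $H$ up
to a constant. Hence
\begin{equation}
Q=\sum_j[\hc_j,\hc_{j+1}]+\sum_j[\hc_j,W_{j+1}-W'_j]+\sum_jW''_j,
\label{Q}
\end{equation}
with $W''=[W',W]$. Each model has a torus of diagonal one-site symmetries
whose weights separate the basis vectors of $V$. Averaging (\ref{cond}) and
(\ref{Q}) over it, we may replace $W$, $W'$, $W''$ and $m$ by their diagonal
parts.

(a) Write $y(-\mu u)^{-1}x(\lambda u)=\exp(u\hc+u^2\kappa+\cdots)$. By
(\ref{log}), the operator $\sum_j[\hc_j,\hc_{j+1}]-2\sum_j\kappa_j$ commutes
with $H$. Subtracting it from (\ref{Q}) and applying Lemma \ref{lem}, we get
$$2\kappa+[\hc,1\ot W-W'\ot1]+W''\ot1\in{\cal T}.$$
The part of this operator which moves two particles to the left comes from
$\kappa$ alone, and equals
$$\lambda^2(1-t)\sum_{i<k}X^{(i)}X^{(k)}\neq0.$$
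No element of ${\cal T}$ has such a part, so we have a contradiction.

(b) Consider the states $|x,y\rangle$ with one particle of type 1 at site $x$
of the first layer and one at site $y$ of the second. They span a subspace
which is invariant under all the operators in (\ref{Q}). The matrix elements
are the same for spins and fermions. On this subspace
$$H=T+U\Pi+{\rm const},\qquad T=S_x+S_x^{-1}+S_y+S_y^{-1},$$
where $S_x,S_y$ shift the particles to the right and $\Pi$ projects onto
$x=y$.

For a diagonal one-site operator $W$, put
$\overline W=W(1,1)-W(1,0)-W(0,1)+W(0,0)$, the arguments being the states of
the two layers. Then $\sum_jW_j$ acts as $\overline W\,\Pi$ plus a constant.
The second condition in (\ref{cond}) gives $\overline m=0$, so
\begin{equation}
\overline W+\overline{W'}=U. \label{sum}
\end{equation}
Let $\Pi_j$ project onto $x=y=j$. Then (\ref{Q}) becomes
$$Q=J+C+\cdots,\qquad J=S_x^{-2}-S_x^2+S_y^{-2}-S_y^2,\qquad
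C=\sum_j[\hc_j,\overline W\,\Pi_{j+1}-\overline{W'}\,\Pi_j].$$
The omitted terms are diagonal or multiples of $S_x-S_x^{-1}$ and
$S_y-S_y^{-1}$. Since $[T,J]=0$, the only terms of $[H,Q]$ which move a
particle by two sites are $U[\Pi,J]$ and $[T,C]$. We have
$$\langle\pm2,0|[\Pi,J]|0,0\rangle=\pm1,\qquad
\langle1,0|C|0,0\rangle=-\overline{W'},\qquad
\langle-1,0|C|0,0\rangle=\overline W,$$
and $C$ has no matrix element between two states with $x\neq y$. Therefore
$$\langle2,0|[H,Q]|0,0\rangle=U-\overline{W'},\qquad
\langle-2,0|[H,Q]|0,0\rangle=\overline W-U.$$
Both vanish, so $\overline W+\overline{W'}=2U$. With (\ref{sum}) this gives
$U=0$, a contradiction. \hfill$\Box$

\medskip
Some restriction on the twistor is needed for the question to have content.
Any regular solution with $\Rc(v,u)\Rc(u,v)=1$ can be written locally as
$F(v,u)^{-1}F(u,v)$ with $F=1+\Rc$. Theorem \ref{t3} covers all twistors
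formed from Cartan and central elements, with any analytic dependence of the
central elements on the spectral parameter. It also allows any change of
gauge, parametrization and normalization. It makes no claim about twistors of
other kinds.

\section{Conclusions}

The $R$-matrices of the supersymmetric $U$ model and of the Bariev model are
restrictions of the single solution (\ref{R}), which exists for every number
of components. The difference property of the $U$ model reflects the scaling
$(a,b)\to(\zeta a,\zeta^{-1}b)$, whose orbits are the curves of constant
colour. The Bariev model sits at the fixed point of this scaling. Its regular
$R$-matrices are exactly the twists along curves through that point, and none
of them is a twist, in the sense of (\ref{tw}), of a solution with the
difference property. The same obstruction holds for the Hubbard and $SU(n)$
Hubbard models.

It remains to be seen whether Theorem \ref{t3} extends to twistors which
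involve root vectors, and whether the finite set of exceptional colours at the
end of Section 5 can be determined.

\begin{thebibliography}{99}
\bibitem{links} J. Links, {\it A construction for R-matrices without
difference property in the spectral parameter}, solv-int/9907010.
\bibitem{s} B.S. Shastry, Phys. Rev. Lett. {\bf 56} (1986) 1529, 2453.
\bibitem{b} R.Z. Bariev, J. Phys. A {\bf 24} (1991) L549, L919.
\bibitem{z} H.-Q. Zhou, Phys. Lett. A {\bf 221} (1996) 104.
\bibitem{sw} M. Shiroishi and M. Wadati, J. Phys. A {\bf 30} (1997) 1115.
\bibitem{zt} H.-Q. Zhou and D.-M. Tong, Phys. Lett. A {\bf 232} (1997) 377;
A.J. Bracken, X.-Y. Ge, Y.-Z. Zhang and H.-Q. Zhou, cond-mat/9710171.
\bibitem{mas} Z. Maassarani, cond-mat/9709252; M.J. Martins,
cond-mat/9710049.
\bibitem{zw} Y.-Z. Zhang and J.L. Werry, arXiv:2001.05096.
\bibitem{l} J. Links, J. Phys. A {\bf 32} (1999) L315.
\bibitem{zheng} M. Zheng, X. Zhang, J. Cao, W.-L. Yang and Y. Wang,
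arXiv:2404.06929.
\bibitem{dglz} G.W. Delius, M.D. Gould, J.R. Links and Y.-Z. Zhang, Int. J.
Mod. Phys. A {\bf 10} (1995) 3259; J. Phys. A {\bf 28} (1995) 6203.
\bibitem{abw} A. Aggarwal, A. Borodin and M. Wheeler, arXiv:2101.01605.
\bibitem{bei} N. Beisert, J. Stat. Mech. (2007) P01017.
\bibitem{mar} M.J. Martins, arXiv:1602.00523.
\bibitem{gm} M.P. Grabowski and P. Mathieu, J. Phys. A {\bf 28} (1995) 4777.
\bibitem{ks} P.P. Kulish and E.K. Sklyanin, Lecture Notes in Physics
{\bf 151} (1982) 61.
\bibitem{ssi} M. Sanatani, N. Shiraishi and F. Ishii, arXiv:2607.29660.
\bibitem{dkk} S. Derkachov, D. Karakhanyan and R. Kirschner, hep-th/0511024.
\bibitem{bm} G. Bosnjak and V.V. Mangazeev, arXiv:1607.07968.
\bibitem{fv} L.D. Faddeev and A.Yu. Volkov, Phys. Lett. B {\bf 315} (1993)
311; S. Fomin and A.N. Kirillov, Lett. Math. Phys. {\bf 37} (1996) 273.
\bibitem{hay} T. Hayashi, Commun. Math. Phys. {\bf 127} (1990) 129;
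S. Cautis, J. Kamnitzer and S. Morrison, Math. Ann. {\bf 360} (2014) 351.
\end{thebibliography}

\end{document}
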